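\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\abc}[3]{\ensuremath{\textup{#1}|\,#2\,|#3}}
\newcommand{\cost}{\operatorname{cost}}

\title{Approximating the Optimal Competitive Ratio\\ for Arbitrarily Many Machines and Arbitrary Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A competitive-ratio approximation scheme computes the optimal competitive ratio of an online problem up to a factor $1+\eps$, together with an algorithm that attains it up to this factor. For minimizing the total weighted completion time of jobs arriving over time, G\"unther, Maurer, Megow, and Wiese gave such schemes for a fixed number of machines. Without preemption, they required related machines with a bounded speed ratio. We give schemes for identical and for related machines when the number of machines and the speeds are part of the input. We also give schemes for any fixed number of unrelated machines, and even for a fixed number of machine types. All results hold with and without preemption, for deterministic and for randomized algorithms. Moreover, the optimal ratio on $m$ identical machines converges as $m\to\infty$, the limit is computable, and randomization does not lower it.
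\end{abstract}

\textbf{Keywords}: online scheduling, competitive analysis, weighted completion time, related machines, unrelated machines, computability

\section{Introduction}

The competitive ratio measures what an algorithm pays for not knowing the future. For scheduling jobs that arrive over time so as to minimize the weighted sum of completion times, this price has been studied for thirty years, and it is known exactly in few cases. G\"unther, Maurer, Megow, and Wiese~\cite{GMMW} showed that for a fixed number of machines it can often be \emph{computed} to any accuracy.

Most bounds in the literature, however, concern all numbers of machines at once. Running a scheme for $m=1,2,\dots$ approaches the corresponding ratio from below, but never tells us when to stop. Even for fixed $m$, the non-preemptive problem remained open on unrelated machines and on related machines of arbitrary speeds. We settle the latter two cases, and we remove the bound on $m$ for identical and related machines.

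\subsection{Problem Definition and Previous Results}

\noindent{\bf Online scheduling.} An \emph{environment} $E$ consists of machine types $k=1,\dots,K$, with $m_k$ identical machines of type $k$. A job $j$ has a release date $r_j\ge0$, a weight $w_j>0$, and a length $p_{kj}\in(0,\infty]$ on type $k$. On \emph{unrelated} machines (R) the lengths are arbitrary, with at least one finite. On \emph{related} machines (Q), type $k$ has a speed $\sigma_k$, and $p_{kj}=p_j/\sigma_k$ for a size $p_j$. \emph{Identical} machines (P) are the case $K=1$. We write Pm, Qm, Rm if there are exactly $m$ machines. The algorithm knows $E$ and learns of job $j$ at time $r_j$. The objective is $\sum_jw_jC_j$, where $C_j$ is the completion time. If preemption is allowed, so is migration, but a job never runs on two machines at once.

\medskip\noindent{\bf Competitive analysis.} An online algorithm is $c$-competitive if its (expected) cost on every instance $\I$ is at most $c\cdot\opt(\I)$. Let $\rho(E)$ be the infimum of all achievable $c$ in $E$. The optimal ratio $\rho^*$ of a class of environments is the supremum of $\rho(E)$ over the class. There are four settings: preemptive or not, and deterministic or randomized. Unless stated otherwise, all claims hold in each of them.

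\begin{defn}[\cite{GMMW}]
A \emph{competitive-ratio approximation scheme} takes $\eps>0$ and outputs a $(1+\eps)\rho^*$-competitive online algorithm and a number $\rho'$ with $\rho'\le\rho^*\le(1+\eps)\rho'$.
\end{defn}

\noindent{\bf Previous results.} Offline, polynomial-time approximation schemes exist for P and Rm~\cite{Afrati} and for Q~\cite{CK}, whereas R is APX-hard~\cite{HSW}. Online and without preemption, the deterministic ratio is $2$ on one machine~\cite{HV,AP}. For many identical machines the upper bound approaches $1.791$~\cite{Sitters10}. Lower bounds valid for every $m$ are $1.309$ for deterministic~\cite{Vestjens} and $1.157$ for randomized algorithms~\cite{Seiden}. For unrelated machines, Bienkowski, Kraska, and Liu~\cite{BKL} achieve $3$ deterministically and $2.443$ with randomization.

The closest work is~\cite{GMMW}. For every fixed $m$ it gives schemes for \abc{Pm}{r_j,(pmtn)}{\sum w_jC_j}, \abc{Qm}{r_j,pmtn}{\sum w_jC_j}, and \abc{Rm}{r_j,pmtn}{\sum w_jC_j}. It covers \abc{Qm}{r_j}{\sum w_jC_j} if the speeds differ by a bounded factor. The later schemes that we know of for scheduling concern the makespan or machine loads. Kurpisz, Mastrolilli, and Stamoulis~\cite{KMS} treat jobs arriving over time, including \abc{Rm}{r_j}{C_{\max}}. Megow and Wiese~\cite{MW} and Chen, Ye, and Zhang~\cite{CYZ} treat jobs arriving one by one. The scheme of~\cite{CYZ} runs in time polynomial in $m$, but it approximates the ratio for the given $m$. In that model, approximating the ratio over all $m$ is posed as an open problem in~\cite{MW}.

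\subsection{New Results and Methodology}

\begin{thm}\label{thm:main}
In each of the four settings, there are competitive-ratio approximation schemes for minimizing $\sum w_jC_j$
\begin{compactenum}[(i)]
\item on identical and on related machines, with the number of machines and the speeds part of the input;
\item on Qm with arbitrary speeds and on Rm, for every $m$;
\item on unrelated machines of $K$ types with arbitrarily many machines per type, for every $K$.
\end{compactenum}
The online algorithm is $(1+\eps)\rho(E)$-competitive in every single environment $E$.
\end{thm}

Thus P, Q, and Rm, the standard environments with an offline approximation scheme, all have an online one. We also show that the optimal ratio on $m$ identical machines has a computable limit, which is the same for deterministic and randomized algorithms (Theorem~\ref{thm:limit}). In particular, the lower bound $1.309$ extends to randomized algorithms as $m\to\infty$.

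For R with unboundedly many types we obtain only half of a scheme. Part~(ii) yields a nearly optimal online algorithm for every $m$, but we cannot approximate the number $\sup_m\rho(\mathrm{Rm})$ from above. As in~\cite{GMMW}, the schemes are far too slow to be run in practice.

The proof has three parts. First, we replace schedules by \emph{plans}, in which machines appear only through packing constraints with some slack. Second, we describe a job by its \emph{shape}, which records its lengths and the weight it yields per share of each machine type. The number of shapes does not depend on the numbers of machines, and the optimal ratio essentially depends only on which jobs can occur. Third, we show that a constant number of speeds suffices for related machines. Cutting the range of speeds into independent pieces does not work: one very fast machine may serve unboundedly many pieces, and a single long job blocks it for all of them. We simulate all pieces on constantly many \emph{proxies}, which we divide online among the input histories that occur.

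We use geometric intervals and time-stretching from~\cite{Afrati}. From~\cite{GMMW} we take the safety net, release weights, the reduction to finitely many configurations, and random periods for randomized algorithms. Solving a finite game on configurations is also the approach of~\cite{CYZ}. Our admission rule is modeled on the greedy intervals of~\cite{HSSW}, and repeating an early part of a schedule much later is an idea found in~\cite{Sitters14}. Section~\ref{sec:related} uses the shifting technique~\cite{HM} and, as in~\cite{CK,GMMW}, lets fast machines simulate slow ones.

\medskip\noindent{\bf Outline of the paper.} Section~\ref{sec:simple} introduces plans. Section~\ref{sec:abstract} gives the scheme for a fixed number of types, and Section~\ref{sec:related} extends it to related machines. Section~\ref{sec:random} treats randomized algorithms. The proofs that rearrange actual schedules are in the appendix.

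\section{General Simplifications and Techniques}\label{sec:simple}

We assume that $1/\eps$ is an integer and that $\eps$ is below a suitable absolute constant. The $O$-notation hides absolute constants only, and $X\lesssim Y$ means $X\le(1+O(\eps))Y$. A \emph{constant} is a number computable from $\eps$ (and from $K$ where $K$ is fixed).

Let $q=1+\eps$ and $R_x=q^x$ for $x\in\mathbb Z$. \emph{Stage} $x$ is the interval $I_x=[R_x,R_{x+1})$. If all release dates are powers of $q$, then the schedule of an online algorithm for all of $I_x$ is determined at time $R_x$. The \emph{release weight} $rw(\I)=\sum_jw_jr_j$ is at most $\opt(\I)$.

A non-preemptive schedule is \emph{lazy} if no job starts earlier than $\eps$ times its length. Every preemptive schedule counts as lazy. Multiplying all completion times by $1+2\eps$ makes a schedule lazy, and this can be done online. An \emph{errand} of stage $x$ is an additional schedule of makespan at most $2\eps^2R_x$ that is known at time $R_x$.

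\begin{lem}\label{lem:errand}
A lazy schedule and one errand per stage can be merged online so that completion times grow by a factor $1+O(\eps)$ and the errand of stage $x$ ends by time $2R_x/\eps$. Its part on a machine ends by $(1+O(\eps))R_x$ if that machine is between jobs at some moment of $I_x$.
\end{lem}

An instance is \emph{$\beta$-light} if all release dates are powers of $q$ and each job comes with a \emph{home} type such that the following holds. The jobs released at time $r$ with home $k$ have length at most $\beta r$ each on $k$, and total length at most $\beta m_kr$. Let $B=2\eps^{-12}$.

\begin{lem}\label{lem:light}
By raising release dates online, every instance $\I$ can be turned into a $B$-light instance $\I'$ with $\opt(\I')\lesssim\opt(\I)$.
\end{lem}

\paragraph{Plans.} Let $s$ be the least integer with $\Lambda:=q^s\ge10B/\eps^3$, and put
\[
M_0=\lceil4\Lambda s^2/\eps^5\rceil,\qquad \gamma_0=\eps/M_0,\qquad \gamma=\eps\gamma_0,\qquad b=1+\gamma .
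\]
Thus $O(\gamma)\le\gamma_0$. A type is \emph{scarce} if $m_k<M_0$. To \emph{clip} a number to a range means to replace it by $0$ if it is below the range, by $\infty$ if it is above, and otherwise to round it down to a power of $b$. Let $\ell_{kj}=p_{kj}/r_j$, let $\bar\ell_{kj}$ be this value clipped to $[\eps^2,\Lambda/\gamma]$, and let $\bar p_{kj}=\bar\ell_{kj}r_j$. We divide each stage $I_x$ into $\eps^{-2}$ \emph{slots} of length $\eps^3R_x$.

\begin{defn}
A \emph{$\xi$-plan} makes choices for each job $j$, stage by stage. They use only the time $[r_j,\Lambda r_j)$ and only types with $\bar\ell_{kj}<\infty$. Without preemption, $j$ waits until in some stage $x$ it is started on a type $k$ in one of two ways.
\begin{compactitem}
\item As a \emph{short} job, if $\bar p_{kj}\le\eps^2R_x$. It uses volume $p_{kj}$ of $k$ in stage $x$ and finishes in this stage.
\item As a \emph{long} job on a \emph{run} $[t,t')$ of consecutive slots, where $t\in I_x$, $t\ge\eps\bar p_{kj}$, and $(1-3\eps)\bar p_{kj}\le t'-t\le2\bar p_{kj}$. It uses volume $|[t,t')\cap I_y|$ of $k$ in each stage $y$ and finishes in the stage of its last slot.
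\end{compactitem}
With preemption, $j$ receives in each stage $x$ fractions $f_k\ge0$ with $\sum_kf_k\le1$ and $\sum_kf_k\bar p_{kj}\le|I_x|$. It uses volume $f_kp_{kj}$ of $k$, and it may be declared finished once its fractions add up to at least $1-\xi$. For all $k$ and $x$ we require:
\begin{compactitem}
\item[(P1)] the volume used of $k$ in stage $x$ is at most $(1+\xi)m_k|I_x|$;
\item[(P2)] each slot lies in the runs of at most $(1+\xi)m_k$ long jobs on $k$;
\item[(P3)] if $k$ is scarce and a short job uses it in stage $x$, then some slot of $I_x$ has fewer than $m_k$ long jobs on $k$.
\end{compactitem}
A job finishing in stage $x$ costs $w_jR_{x+1}$. A job that never finishes is \emph{rejected} and costs $\Lambda w_jr_j$.
\end{defn}

Every job costs between $qw_jr_j$ and $\Lambda w_jr_j$. Deleting jobs keeps a plan feasible, and so does making no further choices from some stage on.

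\begin{lem}\label{lem:plan}
On $4B$-light instances, every schedule can be converted online into a $\gamma$-plan, and every $\gamma_0$-plan can be converted online into a schedule. Each conversion increases the cost by a factor $1+O(\eps)$.
\end{lem}

By Lemmas~\ref{lem:light} and~\ref{lem:plan}, to prove $\rho(E)\lesssim\rho(E')$ it suffices to turn every $B$-light instance $\I$ of $E$ online into a $4B$-light instance $\I'$ of $E'$ such that
\begin{compactitem}
\item[(R1)] every $\gamma$-plan for $\I'$ can be converted online into an $O(\gamma)$-plan for $\I$, and
\item[(R2)] every $\gamma$-plan for $\I$ yields, offline, an $O(\gamma)$-plan for $\I'$.
\end{compactitem}
In both directions the cost may grow by a factor $1+O(\eps)$ and an additive term $O(\eps)rw(\I)$. Jobs that (R1) always finishes in their release stage can be left out of both comparisons, since no plan serves them better.

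\section{Abstraction of Jobs and Online Algorithms}\label{sec:abstract}

In this section the number $K$ of types is fixed. Let $\delta=\gamma\eps^2/(Ks\Lambda^2)$ and $\mu=\gamma/(Ks)$.

A \emph{group} is a set of jobs with a common release date $r$, together with a \emph{unit} $W$ that is at least half their total weight. By default, all jobs released at $r$ form one group, and $W$ is their total weight. The \emph{relative weight} of $j$ is $\omega_j=w_j/W$, and its \emph{density} on type $k$ is
\[
z_{kj}=\omega_jm_k/\ell_{kj}.
\]
Let $\bar z_{kj}$ be this value clipped to $[\delta,1/\delta]$, with $\bar z_{kj}=0$ if $\bar\ell_{kj}=\infty$. Type $k$ is \emph{useless} for $j$ if $\bar z_{kj}=0$, and \emph{free} for $j$ if $\bar z_{kj}=\infty$. The \emph{shape} of $j$ consists of its home and the pairs $(\bar\ell_{kj},\bar z_{kj})_k$. There are constantly many shapes, and the choices open to a job, relative to its release date, depend only on its shape.

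The \emph{share} of a choice in (P1) or (P2) is its contribution divided by $m_k|I_x|$ or $m_k$, respectively. It equals $a\,\omega_j/z_{kj}$. Here $a=f_kr/|I_x|$ for a preemptive job, $a=r/|I_x|$ for a short job, and for a long job $a$ is $1/\ell_{kj}$ times the covered fraction of the stage or slot. In all cases $a\le\eps^{-2}$. This gives two facts.
\begin{compactitem}
\item[(S1)] On a type that is neither useless nor free, the share per unit of relative weight is at most $1/(\delta\eps^2)$. Up to a factor $b^2$ it is determined by the shape and the choice.
\item[(S2)] The jobs of one group for which $k$ is free have total share at most $2\delta/\eps^2$ in any constraint of $k$. For $Ks$ groups together this is at most $\gamma$.
\end{compactitem}

A plan is \emph{tidy} if no job uses a useless type, all fractions are multiples of $\mu$, and preemptive jobs finish as soon as their fractions add up to at least $1-3\gamma$.

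\begin{lem}\label{lem:tidy}
A $\gamma$-plan can be made tidy online at an additional cost of $O(\eps)Wr$ per group. In a $4B$-light instance, rejecting all jobs whose home is useless also costs $O(\eps)Wr$ per group.
\end{lem}
\begin{proof}
Cancel all processing on useless types, and round fractions down. Rounding loses at most $Ks\mu=\gamma$ of a job. So only jobs with a fraction above $\gamma$ on useless types can be harmed. Let $f_{kj}$ be the total fraction of $j$ on $k$. By (P1), $\sum_jf_{kj}\ell_{kj}=O(\Lambda m_k)$ within the group. If $k$ is useless for $j$ and $f_{kj}>0$, then $\omega_j<\delta\ell_{kj}/m_k$. Hence the harmed jobs have relative weight $O(K\delta\Lambda/\gamma)=O(\eps/\Lambda)$. Likewise, the jobs with a useless home have relative weight at most $4KB\delta\le\eps/\Lambda$.
\end{proof}

The possible sequences of choices for a shape in a tidy plan form a finite tree. Its leaves correspond to rejecting the job, to finishing it (with preemption), or to starting it (without preemption). Let $N$ be the total number of nodes in the trees of all shapes, and let
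\[
\nu=\min\{\eps/(N\Lambda),\ \delta\eps^2/(2M_0)\}.
\]
A job is \emph{small} if $\omega_j<\nu$, and \emph{big} otherwise. In a tidy plan, a long job on a scarce type has $\omega_j=z_{kj}\ell_{kj}/m_k\ge\delta\eps^2/M_0$, so it is big.

A tidy plan defines for each group a \emph{flow} $\psi$, where $\psi(\alpha)$ is the relative weight of the small jobs that pass through node $\alpha$. For any nonnegative function $\psi$ on the nodes, let $\cost(\psi)$ be the sum over all leaves $\alpha$ of $\psi(\alpha)$ times the cost of $\alpha$ per unit of release weight.

\begin{lem}\label{lem:quota}
Consider the small jobs of a group, and \emph{quotas} $\psi(\alpha)\ge0$ that are announced in the stage of $\alpha$. At each root, reset $\psi$ to the relative weight of the small jobs of that shape. Define the \emph{defect} as the sum, over inner nodes $\alpha$, of the amount by which $\psi(\alpha)$ exceeds the total quota of its children. Then choices can be made online so that relative weight at most $\psi(\alpha)$ passes through each node $\alpha$, and the cost is at most $Wr\,(\cost(\psi)+\eps+\Lambda\cdot\mathrm{defect})$.
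\end{lem}
\begin{proof}
Distribute the jobs at a node greedily among its children without exceeding a quota, and reject those that do not fit. If any job is rejected there, every child has less than $\nu$ of unused quota. So the relative weight rejected in this way is at most $N\nu$ plus the defect.
\end{proof}

The \emph{profile} of a job is its shape together with $\omega_j$ clipped to $[\nu,1]$. The \emph{signature} of $E$ consists of the numbers $\min\{m_k,M_0\}$ and the set of all profiles that a job in $E$ can have. There are constantly many signatures.

\begin{lem}\label{lem:transfer}
Let $E$ and $E'$ have the same signature. For each profile fix a \emph{representative}, that is, a job in $E'$ with this profile, release date $1$, and unit $1$. Then (R1) and (R2) hold with $2B$-light instances $\I'$ whose groups consist of scaled copies of representatives. In particular, $\rho(E)\lesssim\rho(E')$.
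\end{lem}
\begin{proof}
Consider a group of $\I$, and reject the jobs with a useless home. The corresponding group of $\I'$ has the same release date and unit. For each big job it contains one copy of its representative. For each shape it contains as many copies of the small representative as fit into the relative weight of the small jobs of that shape. Its total relative weight is at most $b$. The load of a home $k$, divided by $m_kr$, is $\sum_j\omega_j/z_{kj}$. This is at most $b^2B+2\delta$ in $\I'$, so $\I'$ is $2B$-light.

Both conversions work in the same way. Make the given plan tidy. Let each big job copy the choices of its partner, and use the flow as quotas for the small jobs. The defect is at most $N\nu$, so the cost is as required. Constraints (P1) and (P2) hold with slack $O(\gamma)$ by (S1) and (S2). Long jobs on scarce types are big and hence copied one to one. A short job uses a type in a stage only if some short job did so in the given plan. Hence (P3) holds.
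\end{proof}

Only finitely many groups can occur in $\I'$, up to scaling. What remains is the unbounded time horizon, together with the unbounded ratios between the weights of different groups. Let $\LL$ be a finite list of $4B$-light groups for $E'$. An \emph{$\LL$-instance} releases, in each of finitely many stages $x$, one group from $\LL$, scaled to release date $R_x$ and to an arbitrary release weight $v_x$.

\begin{lem}\label{lem:game}
In the deterministic setting, one can compute from $E'$ and $\LL$ a number $c\lesssim\rho(E')$ and an online algorithm that is $(1+O(\eps))c$-competitive on $\LL$-instances.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:plan}, we may let the algorithm and the optimum choose among the $2\gamma$-plans whose fractions are multiples of $\mu$. Let $\Gamma\le\Lambda$ be the optimal ratio on $\LL$-instances in this model. Then $\Gamma\lesssim\rho(E')$. Put $\lambda=1+\eps/(s\Lambda)$. Choose $\eta\le\eps(\lambda-1)/\Lambda$ with $1/\eta$ integral, and $H>s$ with $(H+\lambda/(\lambda-1))\lambda^{-H}\le\eps/\Lambda^2$.

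\emph{The game.} In round $x$ the adversary names a group, a number $\omega\in\{0,\eta,\dots,1\}$, and $g\in\{1,\dots,H\}$. This stands for a scale $M_x=\lambda^gM_{x-1}$ and the release of the group with release weight $\omega M_x$. Nothing is released if $\omega=0$. The scheduler answers with its choices for stage $x$. A \emph{configuration} consists of the last $H$ rounds, and it determines the feasible answers. If its last $s$ rounds release nothing, it also determines the scheduler's cost $A$ for its groups and the optimal cost $A^*$ for these groups alone, both in multiples of $M_x$. It is then \emph{losing} if $A>cA^*+\eps$.

The groups older than $H$ rounds have release weight at most $\eps M_x/\Lambda^2$. So a $c$-competitive algorithm with $c\le\Lambda$ never reaches a losing configuration. There are finitely many configurations. By repeatedly deleting those from which the adversary can force a loss, we can decide whether losing can be avoided. If so, we obtain a safe answer for every remaining configuration and move. Let $c$ be the least value in $\{1,1+\eps,1+2\eps,\dots\}\cup\{\Lambda\}$ for which this succeeds. Then $c\le\Gamma+\eps$.

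\emph{The algorithm.} Number the stages so that the first group arrives in stage $0$. Let $M_x$ be the least power of $\lambda$ that is at least $\lambda^{2x}v_x$ and, for $x>0$, at least $\lambda M_{x-1}$. Report $\omega=\lambda^{2x}v_x/M_x$, rounded down to a multiple of $\eta$, and $g=\min\{H,\log_\lambda(M_x/M_{x-1})\}$, with $g=1$ for $x=0$. Follow the safe answers, and reject the group if $\omega=0$. Write $\tilde v_x=\omega M_x$. Let $a_y$ and $a_y^*$ be the cost of group $y$ per unit of release weight in our plan and in a fixed optimal plan.

Fix $X\ge0$ and imagine that round $X$ is followed by $s$ empty rounds with $g=1$. The resulting configuration is not losing. It misrepresents $\tilde v_y$ only for groups that are older than $H$ rounds or precede a truncated $g$. By the choice of $H$, the total error is at most $\eps M_{X+s}/\Lambda^2$, and $M_{X+s}\le2M_X$. The imagined run agrees with the actual one on all groups $y\le X-s$. Therefore
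\[
\sum_{y\le X}\tilde v_ya_y\le c\sum_{y\le X}\tilde v_ya^*_y+\Lambda\sum_{X-s<y\le X}\tilde v_y+O(\eps)M_X .
\]
Multiply by $(1-\lambda^{-2})\lambda^{-2X}$ and sum over all $X\ge0$. The multipliers with $X\ge y$ add up to $\lambda^{-2y}$, and $\lambda^{-2y}\tilde v_y\le v_y$. Let $V=\sum_yv_y$. From $\lambda^{-2X}M_X\le\lambda\sum_{y\le X}\lambda^{y-X}v_y$ we get $\sum_X\lambda^{-2X}M_X\le\lambda^2V/(\lambda-1)$. Hence
\[
\sum_y\lambda^{-2y}\tilde v_ya_y\le c\sum_yv_ya_y^*+\Lambda s(1-\lambda^{-2})V+O(\eps)(\lambda+1)V=c\sum_yv_ya^*_y+O(\eps)V .
\]
Replacing $\lambda^{-2y}\tilde v_y$ by $v_y$ on the left adds at most $\Lambda\eta\sum_y\lambda^{-2y}M_y=O(\eps)V$. Since $V$ is at most the optimal cost, the claim follows.
\end{proof}

\begin{thm}\label{thm:types}
For every $K$ there are deterministic competitive-ratio approximation schemes for unrelated and for related machines of $K$ types. The numbers $m_k$ may be arbitrary or prescribed. The algorithm is $(1+\eps)\rho(E)$-competitive in every environment $E$ of the class.
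\end{thm}
\begin{proof}
It is convenient to let $m_k$ also be any real number of at least $1/\gamma$, standing for $\lfloor m_k\rfloor$ machines. This changes the slack of plans by $O(\gamma)$ and the lightness by a factor of at most $2$, so the lemmas above remain valid. The statement that an environment of the class has a given signature is now a first-order formula over the reals in the counts and speeds. Such formulas are decidable, and for a satisfiable one an algebraic solution can be computed~\cite{Tarski}. So we can list all signatures that occur. For each of them we compute an environment $E'$ and representatives.

Apply Lemma~\ref{lem:game} to the list of all $2B$-light groups of representatives with total relative weight at most $2$. For every $E$ with this signature, Lemma~\ref{lem:transfer} turns the result into a $(1+O(\eps))c$-competitive algorithm for $E$. With the roles exchanged, it gives $c\lesssim\rho(E')\lesssim\rho(E)$. Hence the largest $c$ over all signatures approximates $\rho^*$. The online algorithm computes the signature of $E$ and looks up its strategy. Finally, rescale $\eps$.
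\end{proof}

This covers P (take $K=1$) as well as Qm and Rm (take $K=m$ and all $m_k=1$).

\section{Extension to Arbitrarily Many Speeds}\label{sec:related}

Consider related machines with speeds $\sigma_1>\sigma_2>\cdots$, and call $c_k=m_k\sigma_k$ the \emph{capacity} of type $k$. We first make the capacities grow exponentially after a bounded number of types.

\begin{lem}\label{lem:graded}
There are a constant $K_1$ and a function $d$, computable given $\eps$, such that for every related environment $E$ there is a related environment $E^\circ$ with $\rho(E)\lesssim\rho(E^\circ)$ and the following properties. Its speeds are powers of $q$. Its types consist of a \emph{head} of at most $K_1$ fastest types and a \emph{tail}. If $S_k$ is the total capacity of the tail types up to $k$, then
\begin{equation}\label{eq:graded}
S_{k-d(\eta)}\le\eta\,c_k\qquad\text{for all tail types $k$ and all $\eta>0$.}
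\end{equation}
\end{lem}

We call such an environment \emph{graded}. Note that \eqref{eq:graded} gives $m_k\ge1/\eta$ for $k>K_1+d(\eta)$.

\begin{lem}\label{lem:speeds}
There is a constant $K$ such that from every graded environment $E$ one can select at most $K$ types forming an environment $E'$ with $\rho(E)\lesssim\rho(E')$.
\end{lem}

We prove the lemma by establishing (R1) and (R2). Let $\I$ be a $B$-light instance of $E$.

\paragraph{Zones.} The \emph{zone} of a job is the largest $\tau$ with $\bar\ell_{\tau j}=0$, or $0$ if there is none. Let $L_1$ be the least integer with $q^{L_1}>\Lambda/(\gamma\eps^2)$. A job of zone $\tau$ cannot use a type beyond $\tau+L_1$. The \emph{window} of $\tau$ consists of the tail types in $(\tau-d(\gamma),\tau+L_1]$, so it has at most $\Delta=d(\gamma)+L_1$ types. We take $\delta,\mu,N,\nu$ from Section~\ref{sec:abstract} for $K_1+\Delta$ types, and put $\eta_1=\gamma\delta\eps/(s\Delta)$.

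A head type $i$ \emph{dominates} $\tau$ if $S_{\tau+L_1}\le\eta_1c_i$. It is \emph{negligible} for $\tau$ if $c_i\le\gamma c_\tau/K_1$. Zone $\tau$ is \emph{regular} if $\tau>K_1+d(\gamma)+d(\delta\nu)$ and every head type dominates $\tau$ or is negligible for it. If $i$ does not dominate $\tau_1$, then by~\eqref{eq:graded} it is negligible for all $\tau\ge\tau_1+L_1+d(\eta_1\gamma/K_1)$. So only constantly many zones are irregular. Every type in the window of a regular zone has $m_k\ge1/(\delta\nu)\ge M_0$.

A type is \emph{minor} for $\tau$ if it is a tail type $k\le\tau-d(\gamma)$, or if $\tau$ is regular and the type is a negligible head type. The minor types have total capacity at most $2\gamma c_\tau$. If there is one, then $m_\tau\ge1/\gamma$, so $\tau$ is not scarce. We change the home of a job of zone $\tau$ to $\tau$ if its home is minor. The instance is then $2B$-light.

The jobs of a regular zone $\tau$ released in stage $x$ form a group, whose unit $W_{\tau,x}$ is their total weight. Such a job is \emph{dense} if $\tau$ is free for it, \emph{sparse} if all window types are useless for it, and \emph{ordinary} otherwise. We finish dense jobs on $\tau$ in their release stage, which (S2) permits, and ignore them from now on. We also reject the jobs whose home is a useless window type, as in Lemma~\ref{lem:tidy}. The remaining sparse jobs have their homes in the head.

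An ordinary job is small, because $\omega_j=z_{\tau j}\ell_{\tau j}/m_\tau<\nu$. Its size is at most $\omega_jc_kr_j/\delta$ for some window type $k$. Each type lies in at most $\Delta$ windows. Hence, for a head type $i$, the ordinary jobs released at time $r$ in all zones dominated by $i$ have total size at most $\Delta\eta_1c_ir/\delta$. It follows that
\begin{equation}\label{eq:head}
\text{these jobs, over all release dates, have total share at most $\gamma$ in any constraint of $i$.}
\end{equation}
In the shape of an ordinary job we index the window types relative to $\tau$. We record a dominating head type as $(\bar\ell,\bar z)=(0,\infty)$, and a negligible or missing type as $(\infty,0)$.

\paragraph{Clean plans.} A plan is \emph{clean} if
\begin{compactitem}
\item jobs of irregular zones use only the head and their window,
\item sparse jobs use only dominating head types, and
\item ordinary jobs follow the trees of their shapes.
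\end{compactitem}
Every $\gamma$-plan can be turned online into a clean $O(\gamma)$-plan. First move all processing of jobs of zone $\tau$ from minor types to $\tau$. This is allowed since $\bar\ell=0$ on all these types, and it adds a share of $O(\gamma)$ on $\tau$. Then apply the proof of Lemma~\ref{lem:tidy} to the window types of every group. The additional cost is $O(\eps)Wr$ per group.

\paragraph{Cells and proxies.} Let $T=\lceil(\Delta+s)/\gamma\rceil$. A \emph{block} is any set of $T$ consecutive integers, viewed as zones. If all of them are regular zones, the \emph{kind} of the block lists, zone by zone, the shapes that an ordinary job can have there. The number $U$ of kinds is constant. We will declare each kind \emph{frequent} or \emph{rare}, and call a block \emph{good} if it has a frequent kind. Let $\varphi(\tau)$ be the fraction of the $T$ blocks containing $\tau$ that are not good. The \emph{core} consists of the zones with $\varphi(\tau)>0$. Irregular zones have $\varphi(\tau)=1$.

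Let $n$ be a constant fixed below. For each frequent kind we choose $(T+s)n$ blocks of this kind as \emph{proxies}. The windows of each proxy must be disjoint from those of the other proxies and from those of the core. If every rare kind has fewer than $t$ blocks, the size of the core is bounded by a computable $f(t)$. A greedy choice of proxies then succeeds if every frequent kind has at least
\[
F(t)=2(T+\Delta)\bigl(f(t)+U(T+s)n\bigr)+t+1
\]
blocks. Let $t_0=1$ and $t_{i+1}=F(t_i)$. One of the intervals $[t_i,t_{i+1})$ with $0\le i\le U$ contains the number of blocks of no kind, and we use it to separate rare from frequent kinds. Let $E'$ consist of the head and the windows of the core and the proxies. It has constantly many types.

A \emph{cell} is the product of a good block and any $T$ consecutive stages. A pair $(\tau,x)$ lies in exactly $T^2(1-\varphi(\tau))$ cells. For a cell $P$, let $u(P)$ be the $T\times T$ array of the numbers $W_{\tau,x}R_x/T^2$. Let $u^t(P)$ be its part for the first $t$ stages, and let $|\cdot|$ denote the $\ell_1$-norm. The cells with the same kind and the same first stage form a \emph{family}. Each family gets $n$ proxies of its kind. Families whose first stages differ by a multiple of $T+s$ share their proxies, since their jobs are never active together.

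\paragraph{The instance $\I'$.} It contains unchanged copies of the sparse jobs and of the jobs of irregular zones. It also contains copies of the ordinary jobs of core zones, with weights and unit multiplied by $\varphi(\tau)$. The remaining jobs are released in the proxies, as follows.

Fix a family, and let $\eta=\gamma\delta\eps^2\nu/T^3$. In its $t$-th stage, a cell $P$ makes a \emph{report} with two parts:
\begin{compactitem}
\item for each of its zones and each shape, the relative weight of the ordinary jobs just released, rounded down to a multiple of $\nu$;
\item the array $u^t(P)/|u^t(P)|$, with entries rounded down to multiples of $\eta$ (the zero array if $u^t(P)=0$).
\end{compactitem}
The number $A$ of possible reports is constant. The \emph{history} of a cell is its sequence of reports so far. We identify a history $h$ with the set of cells that have it, and write $u(h)=\sum_{P\in h}u(P)$.

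We maintain a partition of the $n$ proxies into sets $V(h)$, one for each current history. Suppose $h$ has length $t$, and the next reports divide it into histories $h'$. We split $V(h)$ into sets $V(h')$ whose proportions $\pi(h')=|V(h')|/|V(h)|$ satisfy
\begin{equation}\label{eq:split}
\pi(h')\ge\eta/A\qquad\text{and}\qquad\sum_{h'}\bigl|\,\pi(h')\,|u^t(h)|-|u^t(h')|\,\bigr|=O(\eta)\,|u^t(h)| .
\end{equation}
This is possible for large $n$, because all sets have size at least $n(\eta/A)^T$. Then each proxy in $V(h')$ receives one group per zone. Its unit times its release date is the corresponding new entry of $u(h')/|V(h')|$. For each shape, the group contains as many copies of a fixed ordinary job of this shape in this zone as fit into the reported relative weight.

The instance $\I'$ belongs to $E'$. It is $4B$-light by the computation in Lemma~\ref{lem:transfer} and the size bound preceding~\eqref{eq:head}. It is also an instance of $E$ with at most one group of ordinary jobs per zone and stage, so cleaning and~\eqref{eq:head} apply to it. Its units times release dates add up to $O(rw(\I))$.

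All proxies in $V(h)$ have the same array of units times release dates. Let $\tilde u(h)$ be the sum of these arrays, and let $Y=\sum_P|u(P)|$ over the family. We claim that
\begin{equation}\label{eq:weights}
\sum_{h\text{ of length }T}|\tilde u(h)-u(h)|=O(T^3\eta)Y=O(\eps/\Lambda)Y .
\end{equation}
New entries of $\tilde u$ are exact, and in a split the old entries become $\tilde u^t(h')=\pi(h')\tilde u^t(h)$. All cells in $h$ reported the same rounded array. So the normalizations of $u^t(h)$ and $u^t(h')$ differ by at most $T^2\eta$. Together with~\eqref{eq:split}, each step increases the total error by $O(T^2\eta)Y$. This proves the claim.

It remains to say which proxies go where. Run the algorithm for $E'$ on $\I'$, and convert its schedule online into a clean plan. This defines a flow for every group of every proxy. Call a split \emph{accurate} if, at each node whose flow value is already decided, the average over every $V(h')$ is within $\eta$ of the average over $V(h)$. Flow values lie in $[0,1]$. For a uniformly random split with the given sizes, Chebyshev's inequality bounds the failure probability by $1/(\eta^2|V(h')|)$ for each node and each $h'$. A family has at most $T^3A^TN$ such pairs. So we can fix $n$ such that all its splits are accurate with probability at least $1-\eta$.

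In the deterministic setting we choose accurate splits. In the randomized setting we choose random ones. Then $\I'$ is independent of the coins of the algorithm, and (R1) will hold in expectation.

\paragraph{Proof of (R1).} Sparse jobs and jobs of irregular zones follow their copies. For a cell $P$ and a node $\alpha$ of one of its groups, let $\psi_P(\alpha)$ be the average flow at $\alpha$ over $V(h)$, where $h$ is the history of $P$ in the stage of $\alpha$. After an inaccurate split, we set all later values $\psi_P$ in that family to zero. This costs at most $\Lambda\eta Y\le\eps Y$ in expectation and creates no new load. Otherwise, $\psi_P$ is at all times within $T\eta$, at every decided node, of the average flow over the current set $V(h)$. The ordinary jobs of $(\tau,x)$ follow Lemma~\ref{lem:quota} with the quotas
\[
\psi=\varphi(\tau)\,\psi_{\rm core}+T^{-2}\sum_{P\ni(\tau,x)}\psi_P ,
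\]
where $\psi_{\rm core}$ is the flow of their copies.

Consider a constraint of a tail type. The jobs that can use it come from a rectangle of at most $\Delta$ zones and $s$ stages. Those for which the type is free contribute at most $\gamma$. Among the others, the core terms and the irregular zones contribute at most $(1+O(\gamma))\max\varphi$, with the maximum taken over the rectangle. Each cell meeting the rectangle contributes at most $(1+O(\gamma))/T^2$. This follows from (S1), since every proxy satisfies its corresponding constraint and the error is at most $T^2N\cdot T\eta/(\delta\eps^2)\le\gamma$.

Now tile zones and stages by $T\times T$ squares with a uniformly random offset. Count the cells of the tiling that meet the rectangle, and add $1$ if the rectangle meets a block of the tiling that is not good. The expected count is at least $\max\varphi$ plus $T^{-2}$ times the number of all cells meeting the rectangle. The count is at most $5$. It equals $1$ if the rectangle lies within one square, which fails with probability at most $(\Delta+s)/T\le\gamma$. So the total share is $1+O(\gamma)$.

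On head types, ordinary jobs add at most $\gamma$ by~\eqref{eq:head}. They are never long there, and they use a head type in a stage only if some job of $\I'$ does so in the same way. Scarce tail types are used only by irregular zones. Hence (P1)--(P3) hold.

For the cost, assume that the splits are accurate. The defect of $\psi$ is $O(N\nu+NT\eta)=O(\eps/\Lambda)$. For a final history $h$, let $a(h)\in[0,\Lambda]^{T\times T}$ list the costs of the average flows over $V(h)$. Up to $O(\eps)Y$, the cells of the family contribute $\sum_h\langle u(h),a(h)\rangle$ to our cost. The proxies cost exactly $\sum_h\langle\tilde u(h),a(h)\rangle$ in $\I'$. By~\eqref{eq:weights} the two differ by $O(\eps)Y$. The core terms contribute the cost of the copies. The values $Y$ of all families add up to at most $rw(\I)$, so (R1) follows.

\paragraph{Proof of (R2).} Make the given plan for $\I$ clean, and let all copies follow their originals. For a cell $P$, let $a(P)$ list the costs of the flows of its groups. For each final history $h$ with $u(h)\neq0$, choose $P_h\in h$ minimizing $\langle u(P),a(P)\rangle/|u(P)|$. Every proxy in $V(h)$ uses the flows of $P_h$ as quotas, and there is no defect.

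This plan uses only types of $E'$. It is an $O(\gamma)$-plan by (S1), (S2), \eqref{eq:head}, and the disjointness of the windows. Condition (P3) holds as before. The normalized arrays of the cells in $h$ differ by at most $T^2\eta$, so
\[
\langle u(h),a(P_h)\rangle\le\sum_{P\in h}\langle u(P),a(P)\rangle+\eps|u(h)| .
\]
By~\eqref{eq:weights}, the proxies of a family cost at most $\sum_P\langle u(P),a(P)\rangle+O(\eps)Y$. Summed over all families, this charges a fraction $1-\varphi(\tau)$ of the cost of the ordinary jobs of zone $\tau$. Their copies account for the remaining fraction $\varphi(\tau)$. This proves (R2) and Lemma~\ref{lem:speeds}.\qed

\begin{thm}\label{thm:Q}
There is a deterministic competitive-ratio approximation scheme for \abc{Q}{r_j,(pmtn)}{\sum w_jC_j}.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:graded} and~\ref{lem:speeds}, the optimal ratio is within a factor $1+O(\eps)$ of the optimal ratio for at most $K$ speeds, where $K$ is computable from $\eps$. Theorem~\ref{thm:types} approximates the latter. The online algorithm reads its environment $E$ and applies Theorem~\ref{thm:types} with the number of types of $E$.
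\end{proof}

\section{Randomized Algorithms}\label{sec:random}

All reductions above are valid for randomized algorithms. Only Lemma~\ref{lem:game} needs a new proof.

\begin{lem}\label{lem:rgame}
Lemma~\ref{lem:game} also holds in the randomized setting.
\end{lem}
\begin{proof}
Define $\Gamma$ as before, now for randomized algorithms, and let $T=\lceil s\Lambda/\eps\rceil$. With a uniformly random offset, divide the stages into periods of length $T$ separated by gaps of length $s$. Reject the groups released in the gaps. This costs at most $\eps\sum_xv_x$ in expectation, and different periods do not interact.

Choose $\eta$ and $H$ with $T(\eta+2^{-H})\le\eps/\Lambda^2$. Within a period, let $M_x$ be the least power of $2$ that bounds all release weights so far. Encode stage $x$ by its group, by $v_x/M_x$ rounded down to a multiple of $\eta$, and by $\min\{H,\log_2(M_x/M_{x-1})\}$. Up to and including the first group of the period, the last number is $0$. Groups whose weight is rounded to zero are rejected.

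There are finitely many code sequences, each describing an $\LL$-instance, and finitely many deterministic online strategies for them. A linear program finds the mixture of strategies with the least ratio $c$ on these instances, and $c\le\Gamma$. Scale the encoded instance to the final value $M$ of $M_x$. Its release weights then differ from the true ones by at most $\eps M/\Lambda^2$ in total. So the expected cost of the period is at most $c$ times its optimum plus $O(\eps)M$. As $M$ is at most twice the release weight of the period, summing over the periods proves the lemma.
\end{proof}

Hence Theorems~\ref{thm:types} and~\ref{thm:Q} hold for randomized algorithms, and Theorem~\ref{thm:main} is proved. With many machines of every type, randomization turns out to be unnecessary.

\begin{thm}\label{thm:limit}
For all $K$ and $\eps$ there is a computable $M$ such that $\rho_{\rm det}(E)\le(1+\eps)\rho_{\rm rand}(E)$ whenever $E$ has $K$ types with at least $M$ machines each. For identical machines, with or without preemption, the limits
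\[
\lim_{m\to\infty}\rho_{\rm det}(\mathrm{Pm})\qquad\text{and}\qquad\lim_{m\to\infty}\rho_{\rm rand}(\mathrm{Pm})
\]
exist, are equal, and can be computed to any accuracy.
\end{thm}
\begin{proof}
Let $M=2\Lambda/(\gamma\delta\nu)$. No type is scarce, and every type with $\bar\ell_{kj}<\infty$ is free for a big job $j$. Build $\I'$ as in Lemma~\ref{lem:transfer} with $E'=E$, and consider the tidy plan of a randomized algorithm on $\I'$. Its expected flows are deterministic and known online, and they satisfy (P1) and (P2). Use them as quotas for the small jobs. Let each big job follow a cheapest path in its tree, which adds a share of at most $\gamma$ by (S2). The result is a deterministic $O(\gamma)$-plan that satisfies the cost bound of (R1) with respect to the expected cost. So $\rho_{\rm det}(E)\lesssim\rho_{\rm rand}(E)$.

Now let $K=1$ and $m\ge M$. If $\bar\ell=\infty$, then $\bar z=0$. If $\bar\ell<\infty$, then a big job has $\bar z=\infty$, and a small job can have any $\bar z$. None of this depends on $m$, so all these environments have the same signature. By Lemma~\ref{lem:transfer}, their ratios are within a factor $1+O(\eps)$ of each other, and Lemmas~\ref{lem:game} and~\ref{lem:rgame} approximate them. Since $\eps$ is arbitrary, the claims follow.
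\end{proof}

\section{Conclusions}

For the total weighted completion time, the optimal competitive ratio can be approximated to any accuracy on identical and related machines without any restriction, and on unrelated machines of boundedly many types. The remaining case is the value $\sup_m\rho(\mathrm{Rm})$. Our argument for related machines relies on the linear order of the speeds, which allows cuts with a small boundary. Unrelated machines have no such order, and we do not know whether this value is computable. It would also be interesting to find schemes that are fast enough to produce new numerical bounds.

\appendix
\section{Proofs of Section~\ref{sec:simple}}

We use the following theorem of Lawler and Labetoulle~\cite{LL}. If a matrix $(t_{ij})$ is nonnegative and all its row and column sums are at most $t$, then there is a preemptive schedule of length $t$ in which job $j$ runs for time $t_{ij}$ on machine $i$.

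\begin{proof}[Proof of Lemma~\ref{lem:errand}]
With preemption, suspend all machines at time $R_x$ of the given schedule and insert the errand. Without preemption, each machine inserts its part at the first time from $R_x$ on at which it is between jobs. By laziness this time is at most $(1+1/\eps)R_x$. Everything later is shifted. Time $t$ is shifted by at most $\sum_{R_y\le t}2\eps^2R_y\le2\eps qt$, which gives all claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Round positive release dates up to powers of $q$, losing a factor $q$, and let $\kappa=\eps^{-6}$. At time $R_x$ consider the machines $i$ in turn. Among the released jobs that are not yet admitted and have $p_{ij}\le\kappa^2R_x$, admit jobs in order of non-increasing $w_j/p_{ij}$. Stop when their total length reaches $\kappa^2R_x$ or no job is left. An admitted job gets the release date $r_j'=R_x$, and its home is the type of $i$. The new instance is $B$-light. Let $A_{i,x}$ be the weight admitted by $i$ at time $R_x$.

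We bound $\Phi=\sum_jw_j(r'_j-r_j)$. It is the sum over all $x$ of $|I_x|$ times the weight of the jobs that still wait after the admissions at time $R_x$. Fix an optimal schedule with completion times $C_j^*$, in which a fraction $f_{ij}$ of $j$ runs on machine $i$. The waiting jobs with $C^*_j>\kappa R_x$ contribute at most $q\,\opt/\kappa$ over all $x$.

A waiting job with $C_j^*\le\kappa R_x$ has at least half of its processing on machines $i$ with $p_{ij}\le\kappa^2R_x$. Each such machine passed it over, so $w_j\le p_{ij}A_{i,x}/(\kappa^2R_x)$. Moreover, $\sum_jf_{ij}p_{ij}\le\kappa R_x$ over these jobs. Hence they weigh at most $(2/\kappa)\sum_iA_{i,x}$, and
\[
\Phi\le\frac{q}{\kappa}\opt+\frac{2\eps}{\kappa}\sum_jw_jr'_j\le\frac q\kappa\opt+\frac{2\eps}\kappa(\opt+\Phi).
\]
Thus $\Phi\le2\,\opt/\kappa$.

Make the optimal schedule lazy. For the jobs with $r_j<r_j'=R_x$, remove all processing before $R_x$. Without preemption, remove the whole job if it starts before $R_x$. The removed pieces form a schedule of makespan at most $2R_x/\eps$. Repeat it as the errand of the first stage $y$ with $R_y\ge R_x/\eps^3$, so that it ends by $4R_x/\eps^4$. These jobs satisfy $r'_j\le(q/\eps)(r'_j-r_j)$. Hence the additional cost is $O(\eps)\opt+O(\eps^{-5})\Phi=O(\eps)\opt$.
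\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
\emph{From schedules to plans.} With preemption, copy the fractions of each stage. Ignore the time after $\Lambda r_j$ and the types with $\bar\ell_{kj}=\infty$. On these types, at most a fraction $\gamma$ of $j$ is processed by time $\Lambda r_j$.

Without preemption, make the schedule lazy. If a job of length at most $\eps^2R_x$ would start in $I_x$ and cross $R_{x+1}$, postpone it to $R_{x+1}$ and shift the later jobs on its machine. This happens at most once per machine and stage, so it costs a factor $1+O(\eps)$. Reject the jobs that end after $\Lambda r_j$. Another job that starts in $I_x$ with length $p$ becomes short if $p\le\eps^2R_x$. Otherwise it becomes long, on the slots that its execution covers completely. This loses at most $\eps^3R_x+\eps^3(qR_x+p)\le3\eps p$ of its length. Conditions (P1)--(P3) hold because the schedule is feasible.

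\emph{From plans to schedules.} We first schedule the jobs that the plan finishes. With preemption, a job needs time at most $b|I_x|+\eps^2r_j\le(1+2\eps)|I_x|$ in stage $x$. Spread the volume of each type evenly over its machines, apply~\cite{LL}, and stretch time by $(1+2\eps)/(1-\gamma_0)$.

Without preemption, let $\theta=\eps/\Lambda$. On a type that is not scarce, if $n$ long jobs have the same run, reject the $\lfloor\theta n\rfloor$ lightest of them. This costs a factor $1+\eps$. A slot lies in at most $s^2/\eps^4\le\theta m_k/4$ different runs. So it retains at most
\[
(1-\theta)(1+\gamma_0)m_k+\theta m_k/4\le(1-\theta/2)m_k
\]
long jobs. On a scarce type it has at most $m_k$, since $\gamma_0m_k<1$. We can therefore assign the runs to machines in order of their start.

Call a machine \emph{open} in stage $x$ if it has an unoccupied slot there. If short jobs use type $k$ in stage $x$, then at least $m_k/M_0$ of its machines are open. This follows from the bound above or from (P3). By (P1), the short volume exceeds the unoccupied time by at most $\gamma_0m_k|I_x|=(m_k/M_0)\eps^2R_x$. Each short job has length at most $2\eps^2R_x$. So a greedy assignment gives each open machine at most its unoccupied time plus $3\eps^2R_x$.

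Each machine processes its jobs stage by stage. Within a stage it takes the short jobs first and then the long jobs in the order of their runs. A job of stage $x$ starts as early as possible, but not before $R_x$. Consider such a job $j$, and let $e$ be the end of the stage in which the plan finishes it. For some $y\le x$, the machine works without a break from $R_y$ until $C_j$, and only on jobs of stages $y,\dots,x$. Their runs are disjoint and lie in $[R_y,e)$. If $j$ is short, this holds because the machine is open in stage $x$. The short jobs among them exceed the unoccupied time in these stages by $O(\eps)R_x$ in total. A long job is longer than its run by a factor of at most $b/(1-3\eps)$. Hence $C_j\lesssim e$.

Finally, make the schedule lazy and add a safety net. List scheduling on their homes processes all jobs released at $R_x$ within time $8BR_x$. Use this as the errand of the first stage $y$ with $\eps^2R_y\ge4BR_x$. It ends by $\Lambda R_x$, which pays for the rejected jobs. With preemption, superfluous processing is skipped. Without preemption, only the copy of a job that starts first is executed. If this is the copy in the errand, then its length is at most $2\eps^2$ times its start time, so the completion time grows by a factor of at most $1+2\eps^2$.
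\end{proof}

\section{Proofs of Section~\ref{sec:related}}

Let $L$ be the least integer with $D:=q^L\ge\eps^{-4}$, and let $n_1=L^2/\eps^5$. For a set $X$ of machines, $X(\sigma)$ denotes the total speed of its machines of speed at least $\sigma$. For an environment $F$, let $G_F(\sigma)$ be the same quantity for all its machines except the $n_1$ fastest.

\begin{lem}\label{lem:simulate}
Let $F'$ arise from $F$ by replacing a set $Y$ of machines with a set $X$, where
\[
X(\sigma)\le Y(D\sigma)+(\eps^4/n_1)\,G_F(D\sigma)\qquad\text{for all }\sigma .
\]
If release dates are powers of $q$, then every schedule on $F'$ can be converted online into a schedule on $F$, increasing the cost by a factor $1+O(\eps)$.
\end{lem}
\begin{proof}
Sort the machines of $F$ by decreasing speed and form \emph{teams} of $n_1$ consecutive machines, ignoring an incomplete last team. The speed of a team is that of its slowest member. The teams of speed at least $\sigma$ have total speed at least $G_F(\sigma)/n_1$. A \emph{host} is either a machine of $Y$, with a budget equal to its speed, or a team, with a budget of $\eps^4$ times its speed.

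Assign the machines of $X$, fastest first, to hosts that are at least $D$ times faster and whose assigned total speed is still below their budget. By the hypothesis, such a host always exists. A budget is exceeded by at most $\eps^4$ times the speed of the host.

With preemption, move the work of each stage to the hosts, using any member of a team. No job needs more time than before, and each machine needs time at most $(1+3\eps^4)|I_x|$. Now apply~\cite{LL}.

Without preemption, make the schedule lazy. A job that starts at time $t$ on a machine of $X$ has length at most $\eps^3t$ on its host. Consider a host in $Y$, and use the start and completion times of its jobs, multiplied by $q$, as release dates and deadlines. By time-sharing, it could meet all deadlines. Instead it runs the jobs without preemption, earliest deadline first.

For a job with deadline $e$, consider the last time $t$ before its start at which the host was idle or started a job with a later deadline. Apart from that job, it has since worked only on jobs released after $t$ and due by $e$. So the job ends by $e+\eps^3t\lesssim e$.

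It remains to place the jobs hosted by teams. Make the schedule built so far lazy. Within each team, classify its current jobs by the stages of their start and their completion. From a class with $n$ jobs, withdraw the $\lfloor\eps^5n\rfloor$ lightest. The withdrawn jobs that start in stage $x$ form a schedule of makespan at most $2R_x/\eps$. We repeat it as an errand of makespan at most $\eps^2R_y$ in the first stage $y$ where this is possible. It ends by $O(R_x/\eps^4)$, so this costs a factor $1+O(\eps)$.

The jobs that start before a given stage and end after it belong to at most $L^2$ classes. If they occupy all $n_1$ machines of a team, then one class has at least $\eps^{-5}$ jobs and loses one of them. Hence, in every stage, some member of each team is between jobs at some moment. The jobs that start in stage $x$ on the machines hosted by the team have total length at most $2\eps^4\cdot2R_x/\eps\le\eps^2R_x$ on this member. We add them to its errand of stage $x+1$. By Lemma~\ref{lem:errand}, they end by $(1+O(\eps))R_x$.
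\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graded}]
Rounding the speeds to powers of $q$ changes $\rho(E)$ by a factor of at most $q$. Let $\zeta=\eps^4/(4n_1)$, $n_2=n_1+\zeta^{-2}$, and $G=G_E$. If $E$ has fewer than $n_2$ machines, all types form the head. Otherwise, the head consists of the types whose speed exceeds $1/D$ times that of the $n_2$-th fastest machine. There are at most $K_1=n_2+L$ of them. Every tail type satisfies $G(D\sigma_k)\ge\sigma_k/\zeta^2$.

Call a tail type \emph{thin} if $c_k<(\zeta/L)G(D\sigma_k)$. Scan the thin types by decreasing speed and collect them in bundles. Close a bundle at type $k$ as soon as its capacity $c$ reaches $\zeta G(D\sigma_k)$, and replace it by $\lfloor c/\sigma_k\rfloor$ machines of speed $\sigma_k$. The rounding loses at most $\zeta c$. Delete the last bundle if it is not closed. Call the result $E^\circ$. Let $X$ be the set of thin machines and $X^\circ$ the set of their replacements. For all $\sigma$,
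\[
X^\circ(\sigma)\le X(\sigma),\qquad X(\sigma)\le X(D\sigma)+\zeta G(D\sigma),\qquad X(\sigma)\le X^\circ(\sigma)+2\zeta G(\sigma).
\]
The second inequality holds since $[\sigma,D\sigma)$ contains at most $L$ speeds. The third accounts for one open bundle and for the rounding. It follows that $(1-2\zeta)G\le G_{E^\circ}\le G$, and therefore
\[
X^\circ(\sigma)\le X(D\sigma)+\zeta G(D\sigma),\qquad X(\sigma)\le X^\circ(D\sigma)+4\zeta G_{E^\circ}(D\sigma).
\]
By Lemma~\ref{lem:simulate}, each of $E$ and $E^\circ$ can simulate the other. By Lemma~\ref{lem:light} we may assume that release dates are powers of $q$. Hence $\rho(E)\lesssim\rho(E^\circ)$.

Let $\zeta'=\zeta/L$. Every tail type of $E^\circ$ either was not thin or replaces a bundle. So its capacity satisfies $c_k\ge\zeta'G(D\sigma_k)\ge\zeta'S_{k-L}$, where types and $S$ now refer to $E^\circ$. This gives $S_k\ge(1+\zeta')S_{k-L}$. Consequently $S_{k-iL}\le(1+\zeta')^{1-i}c_k/\zeta'$ for all $i\ge1$, which proves~\eqref{eq:graded}.
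\end{proof}

\end{document}
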